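\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\ov}{\overline}
\newcommand{\op}{\operatorname}
\newcommand{\OO}{\mathcal O}

\title[Forms and indicators, cyclic defect]{Invariant forms and Frobenius-Schur indicators in blocks with cyclic defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J. Murray's theorem on the Frobenius-Schur indicators in a real $p$-block with cyclic defect groups, for $p$ odd. The indicators are read off from bilinear forms on quotients of principal indecomposable modules, with no use of local subgroups or generalized decomposition numbers. The proof also removes a parity hypothesis from the theorem.
\end{abstract}
\maketitle

\section{Introduction and statement of the theorem}

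Let $G$ be a finite group. For a character $\chi$ of $G$, the Frobenius-Schur (F-S) indicator
$$
\epsilon(\chi):=\frac{1}{|G|}\sum_{g\in G}\chi(g^2)
$$
is the dimension of the space of $G$-invariant symmetric bilinear forms on a module affording $\chi$, minus the dimension of the space of $G$-invariant alternating forms. A real irreducible character has indicator $\pm1$, and any other irreducible character has indicator $0$.

Let $p$ be an odd prime and let $B$ be a $p$-block of $G$ which is real, that is, closed under complex conjugation. Assume that its defect group $D$ is cyclic. We take $D\ne1$, as otherwise $B$ has only one irreducible character. By the work of E. Dade \cite{D}, $B$ has $e$ non-exceptional and $m:=(|D|-1)/e$ exceptional irreducible characters, where $e$ is the inertial index. These label the vertices of the Brauer tree, with the exceptional characters sharing one vertex. If $m=1$ then $B$ has $p$ irreducible characters, so one of them is real. As in \cite{M}, we then take the exceptional character to be real.

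The part of the tree fixed by complex conjugation is a line through the exceptional vertex, the real-stem studied by J. Green \cite{Gr}. Each real non-exceptional character therefore lies on one of two sides of the exceptional vertex. A side may be empty. We prove:

\begin{Theorem}\label{T:main}
Let $B$ be a real $p$-block with a cyclic defect group, where $p$ is odd.
\begin{itemize}
\item[(i)] The F-S indicator is constant on the exceptional characters of $B$.
\item[(ii)] It is constant on the real non-exceptional characters on any one side of the exceptional vertex.
\item[(iii)] If some exceptional character is real, it is constant on the set of all real irreducible characters of $B$.
\item[(iv)] If no exceptional character is real and neither side is empty, it is $+1$ on one side and $-1$ on the other.
\end{itemize}
\end{Theorem}

This is the main theorem of J. Murray \cite[Theorem 1]{M}, except that there (iv) requires an odd number of vertices on each side. Murray obtains (i) by substituting Dade's generalized decomposition numbers into a formula of R. Brauer \cite[(4A)]{B} and solving one equation for each non-trivial subgroup of $D$. The argument also involves the $B$-subpairs, Galois conjugacy of exceptional characters and a count of real columns. Part (iv) is then deduced from a criterion for the exceptional characters to be real and a second application of Brauer's formula.

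We use none of this. Apart from the tree and its real-stem, our one input from the theory of cyclic blocks is the textbook description of the principal indecomposable modules, due to G. Janusz \cite{J} and H. Kupisch \cite{K}. The idea is that an invariant form on an exceptional representation leaves a form of the same sign on a modular subquotient of length at most two. That form can be lifted back to characteristic zero through any real exceptional character.

Several ingredients are borrowed. The lattices in Section \ref{S:forms} go back to J. Thompson \cite{T}. Corollary \ref{C:TW} is a special case of a theorem of Thompson and W. Willems \cite[2.8]{W}, and we deduce (ii) from it just as Murray does. The reduction in Lemma \ref{L:middle} is standard. C. Lassueur and Murray \cite{LM} use it in determining the types of the self-dual indecomposable modules of $B$; they work through Green correspondence and quote \cite{M} for results on indicators. Our contribution is the lifting argument which proves (i) and (iv).

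Throughout $\OO$ is a complete discrete valuation ring with maximal ideal $\pi\OO$. Its residue field $k$ is algebraically closed of characteristic $p$, and its field of fractions $K$ has characteristic $0$ and contains the $|G|$-th roots of unity. For an irreducible $kG$-module $S$, we write $P(S)$ for its projective cover and $d_{\chi,S}$ for its decomposition numbers. Our general reference is \cite{F}.

\section{Examples}

The following blocks illustrate parts (i) and (iv). They are not needed for the proof.

\medskip
{\bf Example 1:} Let $G$ be the dicyclic group of order $20$ and let $B$ be its non-principal $5$-block \cite[Example 5]{M}. The irreducible $B$-modules are a dual pair $S,S^*$ of dimension $1$. Neither is self-dual, so the Thompson-Willems theorem says nothing here. However each of the two exceptional characters has a lattice which reduces to the uniserial module with head $S$ and socle $S^*$. Up to scalars this module has one invariant form, which is alternating. That is why both characters have indicator $-1$.

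\medskip
{\bf Example 2:} The Brauer tree of the principal $7$-block of $\op{U}_3(3)$ is a line. Its vertices, in order, have degrees $1$, $27$, $32$ and $6$, where $32$ stands for a pair of non-real exceptional characters. The indicators are $+1$, $+1$, $0$ and $-1$ \cite{A}. One side has two vertices, so this instance of (iv) lies outside the parity hypothesis of \cite{M}.

\section{General results on invariant forms}\label{S:forms}

In this section we only assume that $p$ is odd. A {\em form} is a $G$-invariant bilinear form, possibly degenerate. For $\eta=\pm1$, a form $\beta$ is an {\em $\eta$-form} if $\beta(y,x)=\eta\beta(x,y)$ for all $x,y$. A non-zero $\eta$-form on a quotient of a module pulls back to a non-zero $\eta$-form on the module. By Schur's lemma, the forms on a self-dual irreducible $kG$-module $S$ make up a $1$-dimensional space. So they have a common sign, which we denote by $\epsilon(S)$.

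Let $S$ be an irreducible $kG$-module and let $\psi$ be a sum of $t\geq1$ distinct irreducible characters $\chi$, each with $d_{\chi,S}=1$. The projective $\OO G$-lattice $\hat P$ which lifts $P(S)$ has character $\sum_\chi d_{\chi,S}\chi$. Let $L$ be the projection of $\hat P$ to the summand of $K\otimes\hat P$ which affords $\psi$, and set
$$
M(S,\psi):=L/\pi L.
$$
This is a quotient of $P(S)$ whose Brauer character is the restriction of $\psi$ to the $p$-regular elements. It is a proper quotient unless $\psi$ is the whole character of $\hat P$.

\begin{Lemma}\label{L:lift}
Suppose that $\psi$ is real-valued. Then $M(S,\psi)$ has a non-zero $\eta$-form if and only if some irreducible constituent of $\psi$ has F-S indicator different from $-\eta$.
\end{Lemma}

\begin{proof}
Write $M=M(S,\psi)$. The forms on $L$ make up a free $\OO$-module $F$ of rank $\langle\psi,\ov\psi\rangle=t$. As $2$ is a unit, $F$ is the direct sum of its symmetric and alternating parts. Their ranks differ by $\epsilon(\psi)$, so the $\eta$-forms have rank $(t+\eta\epsilon(\psi))/2$.

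A form in $F$ which vanishes modulo $\pi$ lies in $\pi F$. So $F/\pi F$ embeds in the space $\op{Hom}_{kG}(M,M^*)$ of forms on $M$. On the other hand
$$
\dim\op{Hom}_{kG}(M,M^*)\leq\dim\op{Hom}_{kG}(P(S),M^*)=t,
$$
because $S$ has multiplicity $t$ in $M$, and $M^*$ has the same Brauer character as $M$. Thus the embedding is onto, and the $\eta$-forms on $M$ have dimension $(t+\eta\epsilon(\psi))/2$. This is $0$ exactly when all $t$ constituents of $\psi$ have indicator $-\eta$.
\end{proof}

\begin{Corollary}\label{C:TW}
If $S$ is self-dual and $\chi$ is a real irreducible character with $d_{\chi,S}=1$, then $\epsilon(\chi)=\epsilon(S)$.
\end{Corollary}

\begin{proof}
Pull back a non-zero form from $S$ to $M(S,\chi)$ and apply Lemma \ref{L:lift}.
\end{proof}

\begin{Lemma}\label{L:middle}
Let $\beta$ be a non-zero $\eta$-form on a uniserial $kG$-module $M$. Let $A_1,\dots,A_\ell$ be the composition factors of $M/\op{rad}(\beta)$, from head to socle. Then $A_j^*\cong A_{\ell+1-j}$ for all $j$. Moreover the subquotient formed by the middle factor (if $\ell$ is odd) or the two middle factors (if $\ell$ is even) has a non-degenerate $\eta$-form.
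\end{Lemma}

\begin{proof}
We may assume that $\beta$ is non-degenerate. Let $M_j$ be the submodule of length $j$. Then $M_j^\perp\cong(M/M_j)^*$ has length $\ell-j$, and so equals $M_{\ell-j}$. Hence $\beta$ pairs $M_j/M_{j-1}$ perfectly with $M_{\ell-j+1}/M_{\ell-j}$. For $j=\lfloor(\ell-1)/2\rfloor$, it also induces a non-degenerate $\eta$-form on $M_j^\perp/M_j$, which is the middle subquotient.
\end{proof}

\section{The Brauer tree and the sides of its real-stem}

We return to the block $B$ of Theorem \ref{T:main}. The edges of its Brauer tree are the irreducible $B$-modules. The number $d_{\chi,S}$ is $1$ if the edge $S$ meets the vertex of $\chi$, and $0$ otherwise \cite[Theorem 1]{D}. The maps $\chi\mapsto\ov\chi$ and $S\mapsto S^*$ define an automorphism of the tree which fixes the exceptional vertex, and whose fixed subgraph is the real-stem (see \cite{Gr} and \cite[VII.9]{F}). So the edges of the real-stem are self-dual and its non-exceptional vertices are real characters.

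\begin{proof}[Proof of part (ii) of Theorem \ref{T:main}]
Consecutive non-exceptional vertices of the real-stem are joined by a self-dual edge $S$. Both have indicator $\epsilon(S)$, by Corollary \ref{C:TW}. So the indicator is constant along each side.
\end{proof}

Call an irreducible $B$-module {\em inner} if its edge meets the exceptional vertex. Each non-empty side is attached to the exceptional vertex by a self-dual inner edge $S$. One more application of Corollary \ref{C:TW} gives
\begin{equation}\label{E:side}
\epsilon(\xi)=\epsilon(S),\quad\mbox{for every character $\xi$ on that side.}
\end{equation}

\section{The exceptional characters}

Let $n$ be the number of inner edges. The reduction modulo $p$ of an exceptional character contains each inner module once, and has no other constituents.

Let $S$ be an inner edge and let $\xi$ be its non-exceptional end. We need the following part of the Janusz-Kupisch description of $P:=P(S)$; see \cite{J}, \cite{K} or \cite[\S17]{Al}. The socle of $P$ is irreducible, and there is a submodule $W$ containing it such that:
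\begin{itemize}
\item[(a)] $P/W$ is uniserial. Its composition factors, from head to socle, are a list $S=S_1,\dots,S_n$ of the inner edges, repeated $m$ times.
\item[(b)] The composition factors of $W/\op{soc}(P)$ are the edges at $\xi$ other than $S$.
\end{itemize}
No edge in (b) is inner, because a tree has no multiple edges. For $1\leq\ell\leq mn$, let $U(S,\ell)$ be the quotient of $P/W$ which has length $\ell$.

\begin{Lemma}\label{L:quotient}
Let $M$ be a non-zero proper quotient of $P(S)$ which has exactly $\ell$ inner composition factors, counted with multiplicity. Then $M$ maps onto $U(S,\ell)$. If $M$ has no other composition factors, then $M\cong U(S,\ell)$.
\end{Lemma}

\begin{proof}
The kernel of $P\to M$ is non-zero, so it contains $\op{soc}(P)$. By (b), the image $W'$ of $W$ in $M$ has no inner factors. By (a), $M/W'$ is a quotient of $P/W$ and has only inner factors. So $M/W'\cong U(S,\ell)$, and both assertions follow.
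\end{proof}

In particular, if $\psi$ is a sum of $t$ distinct exceptional characters, then
\begin{equation}\label{E:uniserial}
M(S,\psi)\cong U(S,tn).
\end{equation}

\begin{proof}[Proof of part (i) of Theorem \ref{T:main}]
Suppose that $\chi$ and $\mu$ are exceptional characters with different indicators. Then $m\geq2$, and we may assume that $\epsilon(\chi)=-\eta$, where $\eta=\pm1$. Set $\psi:=\mu$ if $\mu$ is real, and $\psi:=\mu+\ov\mu$ otherwise.

Take any inner edge $T$. The module $M(T,\psi)$ is uniserial by \eqref{E:uniserial}, and it has a non-zero $\eta$-form by Lemma \ref{L:lift}. So by Lemma \ref{L:middle} it has a subquotient $U$ of length $\ell\leq2$ with a non-degenerate $\eta$-form. The head $S$ of $U$ is inner. As $P(S)$ has length at least $m+1\geq3$, Lemma \ref{L:quotient} gives $U\cong U(S,\ell)$.

We now choose a real-valued character $\theta$. If $n\geq2$, set $\theta:=\chi$. If $n=1$, then conjugation fixes the unique inner edge $S$, and hence its non-exceptional end $\xi$. So $\epsilon(\xi)=\epsilon(S)=\epsilon(\chi)$ by Corollary \ref{C:TW}, and we set $\theta:=\chi+\xi$.

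In both cases $M(S,\theta)$ has at least two inner composition factors. It is a proper quotient of $P(S)$, as $\theta$ omits $\mu$. So it maps onto $U$ by Lemma \ref{L:quotient}, and therefore has a non-zero $\eta$-form. But every constituent of $\theta$ has indicator $-\eta$. This contradicts Lemma \ref{L:lift}.
\end{proof}

\begin{proof}[Proof of part (iii) of Theorem \ref{T:main}]
Let $\chi$ be a real exceptional character. By (i), every exceptional character has indicator $\epsilon(\chi)$. By Corollary \ref{C:TW}, every self-dual inner edge $S$ has $\epsilon(S)=\epsilon(\chi)$. Now apply \eqref{E:side}.
\end{proof}

\begin{proof}[Proof of part (iv) of Theorem \ref{T:main}]
Let $S$ and $T$ be the two inner edges of the real-stem, and set $\eta:=-\epsilon(S)$. In view of \eqref{E:side}, we must show that $\epsilon(T)=\eta$.

Let $\mu$ be an exceptional character, so that $\ov\mu\ne\mu$. By \eqref{E:uniserial} and Lemma \ref{L:lift}, the module $M(S,\mu+\ov\mu)\cong U(S,2n)$ has a non-zero $\eta$-form. Its quotient by the radical of this form is $U(S,\ell)$, for some $\ell\leq2n$. Here $\ell\ne1$, as $S$ has no non-zero $\eta$-form. By Lemma \ref{L:middle}, the socle of $U(S,\ell)$ is $S^*\cong S$. So (a) forces $\ell=n+1$, and $T$ occurs exactly once in $U(S,\ell)$. As $T$ is self-dual, Lemma \ref{L:middle} shows first that it is the middle factor, and then that it has a non-degenerate $\eta$-form. Thus $\epsilon(T)=\eta$.
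\end{proof}

Parts (iii) and (iv) combine into one formula.

\begin{Corollary}
If both sides of the real-stem are non-empty, with F-S indicators $\epsilon_-$ and $\epsilon_+$, then every exceptional character of $B$ has F-S indicator $(\epsilon_-+\epsilon_+)/2$.
\end{Corollary}

\end{document}
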